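\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\FC}{\mathrm{FC}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\title{When Is There No False Consensus?\\ A Characterization for Two Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two Bayesian agents who talk until they agree about an event may still fail to aggregate their information. Several conditions on the prior are known to prevent such a false consensus. We give one that is necessary and sufficient. A given prior admits no false consensus if and only if it is \emph{separable}: whether the full-information posterior exceeds a threshold can always be decided by comparing a score of one agent with a score of the other.

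Our main result makes this characterization robust, with bounds that do not depend on the sizes of the signal spaces. Among priors whose signals have bounded mutual information, a class that contains both substitutes and complements, approximate consensus implies approximate aggregation if and only if the distance $\Delta$ to separability is small. When the signals are independent and jointly determine the outcome, the worst squared error of a consensus lies between $\Omega(\Delta/\log(1/\Delta))$ and $\Delta$. We also derive dimension-free rates of information aggregation in Nash equilibria of a discounted prediction market.
\end{abstract}

\section{Introduction}

Alice has inspected a bridge and Bob has weighed the convoy that is about to cross it. They discuss whether the bridge will hold, and after a while neither of them knows anything that would move the shared estimate. Should the driver trust that estimate as much as one computed from both of their notebooks?

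We use the following formal model. The notion of consensus is that of Kong and Schoenebeck~\cite{KS}.

\begin{definition}[Protocols and consensus]
Alice and Bob have a common prior over an outcome $W\in\{0,1\}$ and their private signals $X\in\mathcal X$ and $Y\in\mathcal Y$, where $\mathcal X,\mathcal Y$ are disjoint finite sets. Let $\mu$ be the law of $(X,Y)$ and $f(x,y)=\Pr[W=1\mid X=x,Y=y]$.

A \emph{protocol} is a finite sequence of public messages, each computed from the speaker's signal, the speaker's private coins and the earlier messages. Let $H$ be the history and $V=\Pr[W=1\mid H]$. The protocol reaches \emph{$\epsilon$-consensus} if $I(X;W\mid H)\le\epsilon$ and $I(Y;W\mid H)\le\epsilon$. Its \emph{error} is $\err(H)=\E[(f(X,Y)-V)^2]$. The \emph{worst false consensus} of the prior is
\[
\FC(\epsilon)=\sup\{\err(H): \text{the protocol reaches $\epsilon$-consensus}\}.
\]
\end{definition}

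Consensus itself is always quick to reach~\cite{Aaronson,KS}, but it can be worthless.

\begin{example}[XOR]
If $W$ is the XOR of two independent fair bits $X$ and $Y$, then silence is a $0$-consensus with error $1/4$.
\end{example}

Kong and Schoenebeck show that nothing like this happens when the signals are \emph{substitutes}, that is, independent given $W$. Their theorem does not help the driver. The strength of the bridge and the weight of the convoy are unconditionally independent, so they are \emph{complements}, just like the two bits. This leaves two questions.
\begin{enumerate}
\item Exactly which priors admit no false consensus?
\item Exactly when does approximate consensus imply approximate aggregation, however large the signal spaces are?
\end{enumerate}

Both answers come from one feature of the bridge: it holds when Alice's number exceeds Bob's.

\begin{definition}[Distance to separability]
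A \emph{ranking} is a linear order $\succ$ on $\mathcal X\cup\mathcal Y$. It \emph{misclassifies} $(x,y)$ at threshold $v$ if $\one[f(x,y)>v]\ne\one[x\succ y]$. Let $\Delta_v$ be the least $\mu$-probability of misclassification at $v$ over all rankings, and let
\[
\Delta=\int_0^1\Delta_v\,dv.
\]
The prior is \emph{separable} if $\Delta=0$.
\end{definition}

Different thresholds may use different rankings. We prove the following.

\begin{description}
\item[Exact consensus] For every prior, $\FC(0)=0$ if and only if $\Delta=0$ (Theorem~\ref{thm:exact}). For priors of full support, the only obstruction is a $2\times2$ subtable of $f$ that is ordered like XOR.
\item[Approximate consensus] If $I(X;Y)$ is bounded, then $\FC(\epsilon)$ is small for small $\epsilon$ if and only if $\Delta$ is small (Theorem~\ref{thm:main}). This is our main result. Its upper bound is optimal up to a constant, and the equivalence fails without the bound on $I(X;Y)$ (Proposition~\ref{prop:tight}).
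\item[Complements] For independent signals the relation between $\FC$ and $\Delta$ is polynomial. If the signals also determine $W$, then $\FC(0)$ equals $\Delta$ up to a logarithmic factor (Theorem~\ref{thm:comp}).
\item[Markets] In Nash equilibria of a prediction market with discount factor $\beta$, the price has error at most $\FC(\epsilon)+\epsilon/2$ in all but $O(\frac1{(1-\beta)\epsilon})$ periods (Theorem~\ref{thm:market}).
\end{description}

\paragraph{High Level Proof}
At a consensus with value $v$, the residual $f-v$ is uncorrelated with everything that one agent knows. In particular it is uncorrelated with the difference between Alice's rank and Bob's. If the two always have the same sign, the residual must vanish. To make this robust we measure rank by posterior probability. Nearly equal ranks are then unlikely, unless the signals share a lot of information.

For the converse we have to lead the agents into a false consensus. Each agent hides the true signal in a short list of decoys, which reduces the problem to a small random subtable of $f$. When $\Delta$ is large, this subtable often contains a cycle whose entries are alternately high and low. A shortest such cycle has no chords. This lets us choose the consensus value as the root of a determinant and then reweight rows and columns so that both agents hold that belief. For complements, lists of length two suffice, and a random pivoting argument tells Alice where to draw her decoy.

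\subsection{Related Work}

The study of agreement goes back to Aumann~\cite{Aumann}. Geanakoplos and Polemarchakis~\cite{GP} show that exchanging beliefs leads to agreement but need not pool information, and Aaronson~\cite{Aaronson} bounds the length of the conversation independently of the signal spaces.

Later work gives sufficient conditions for agreement to be accurate. Conditional independence suffices both for exact agreement~\cite{MST} and for approximate consensus~\cite{KS}. Frongillo, Neyman and Waggoner~\cite{FNW} ask which assumptions guarantee accuracy, and show that a condition called rectangle substitutes does so for deterministic protocols. Collina et al.~\cite{Collina} use a more general weak learning condition. Bedaywi et al.~\cite{Bedaywi} observe that these conditions force low communication complexity, and design other protocols that need only this. As far as we know, a dimension-free structural condition with a converse has not been given before.

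Our converse uses private coins. Equivalently, the signals may contain independent irrelevant detail. Adding such detail preserves $\Delta$, $I(X;Y)$, and the property of being substitutes or complements.

The closest earlier work is on \emph{separable securities}, introduced by DeMarzo and Skiadas~\cite{DS} and developed by Ostrovsky~\cite{Ostrovsky}; see also Feigenbaum et al.~\cite{FFPS} on threshold functions. A security is separable in their sense if \emph{no prior at all} on the state space is itself a false consensus. For two agents this coincides with $\Delta=0$, and the ``if'' half of Theorem~\ref{thm:exact} is their argument. The ``only if'' half says more than non-separability does. Here the prior is fixed, and conversation can only rescale its rows and columns. With three agents this half is false (Example~\ref{ex:three}). Ostrovsky also proves that prices of separable securities converge to the truth in every equilibrium. For two discounting traders, we add a rate and allow approximate separability.

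Several tools come from elsewhere. The role of $2\times2$ patterns is classical for sets determined by their marginals~\cite{Lorentz} and for saddle points of matrix games~\cite{Shapley}. The peeling and sampling step in Lemma~\ref{lem:sample} follows Bender and Ron's test for acyclicity~\cite{BR}, and Lemma~\ref{lem:pivot} adapts the pivoting idea of Ailon, Charikar and Newman~\cite{ACN}. The example in Proposition~\ref{prop:tight} has the information structure of Rubinstein's email game~\cite{Rubinstein}.

\section{Preliminaries}

Logarithms are natural. We write $\mu_A,\mu_B$ for the marginals of $\mu$, which we assume have full support, and set $f=0$ outside the support of $\mu$. The agents' final beliefs are $P_A=\Pr[W=1\mid X,H]$ and $P_B=\Pr[W=1\mid Y,H]$.

\subsection{Separability and Alternating Cycles}

\begin{definition}[Tables]
A \emph{table} is a pair $(K,F)$ of matrices of the same shape with $K_{ij}\ge0$ and $F_{ij}\in[0,1]$. An \emph{alternating cycle} consists of distinct rows $i_1,\dots,i_\ell$ and distinct columns $j_1,\dots,j_\ell$, with $\ell\ge2$ and $i_{\ell+1}=i_1$, such that $K$ is positive on all cells $(i_k,j_k)$ and $(i_{k+1},j_k)$, and
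\[
\min_k F_{i_kj_k}>\max_k F_{i_{k+1}j_k}.
\]
The difference between the two sides is the \emph{gap} of the cycle.
\end{definition}

Given $v$, direct each cell with $K_{ij}>0$ from its row to its column if $F_{ij}>v$, and the other way otherwise. Call this digraph $D_v$. The alternating cycles are exactly the directed cycles of the digraphs $D_v$.

\begin{observation}\label{obs:cycle}
The prior is separable if and only if the table $(\mu,f)$ has no alternating cycle.
\end{observation}

Indeed, $\Delta_v=0$ if and only if $D_v$ is acyclic, and an alternating cycle lies in $D_v$ for a whole interval of $v$.

\subsection{Information Theory Background}

\begin{fact}\label{fact}
For every protocol the following hold.
\begin{description}
\item[Rectangles:] Given $H=h$, the signals have a law $\mu_h(x,y)\propto a_h(x)\mu(x,y)b_h(y)$, and $\Pr[W=1\mid X,Y,H]=f(X,Y)$. In particular, complements remain complements.
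\item[Dependence does not grow:] $I(X;Y\mid H)\le I(X;Y)$.
\item[Beliefs are close:] At an $\epsilon$-consensus, $\E|P_A-V|+\E|P_B-V|\le\sqrt{2\epsilon}$.
\item[Rare events:] If a set $E$ of pairs has $(\mu_A\times\mu_B)(E)\le q<1$, then $\mu(E)\le\frac{I(X;Y)+1}{\log(1/q)}$.
\item[Error and information:] $2\,\err(H)\le I(X,Y;W)-I(H;W)\le h_2(\sqrt{\err(H)})$, where $h_2$ is the binary entropy.
\end{description}
\end{fact}

The first item is the usual rectangle property. For the second, if Alice sends $M$ after history $H'$, then $I(X;Y\mid H',M)\le I(X,M;Y\mid H')=I(X;Y\mid H')$. The third is Pinsker's inequality. The fourth follows from data processing and $D_{KL}(p,q)\ge p\log\frac1q-\log2$. The last follows from Pinsker's inequality, the bound $|h_2(p)-h_2(q)|\le h_2(|p-q|)$, and Jensen's inequality. It shows that our error is small exactly when the unaggregated information of~\cite{KS} is small.

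Complements have $I(X;Y)=0$. Substitutes have $I(X;Y)\le I(X;W)\le\log 2$.

\section{Characterizing False Consensus}

\subsection{Exact Consensus}

\begin{theorem}[Exact characterization]\label{thm:exact}
For every prior, $\FC(0)=0$ if and only if the prior is separable. If $\mu$ has full support, this holds if and only if there are no $x,x',y,y'$ with
\[
\min\{f(x,y),f(x',y')\}>\max\{f(x,y'),f(x',y)\}.
\]
\end{theorem}

All of our bad protocols end with the same step.

\begin{definition}[Balancing]
A \emph{balancing} of a table $(K,F)$ is a number $v$ together with weights $a_i,b_j\in[0,1]$ such that every row and every column of the matrix $\big(a_iK_{ij}b_j(F_{ij}-v)\big)$ sums to zero. Its \emph{value} is $\sum_{i,j}a_iK_{ij}b_j(F_{ij}-v)^2$. Let $\phi(K,F)$ be the largest value of a balancing.
\end{definition}

Suppose that Alice knows a row $i$, Bob knows a column $j$, the pair has law $K$, and $F_{ij}$ is the probability of $W=1$. In the \emph{balancing step}, Alice says ``stay'' with probability $a_i$ and Bob says ``stay'' with probability $b_j$. If both do, they stop, and both believe $v$ whatever their signals. Otherwise they reveal their signals. This reaches $0$-consensus, and its error is the value of the balancing.

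We need the following lemma. Its statement about nearby tables is used in the next subsection.

\begin{lemma}[Cycles can be balanced]\label{lem:balance}
If a table has an alternating cycle, then $\phi$ is bounded below by a positive constant on a neighborhood of that table.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
Take a shortest alternating cycle, and relabel so that its high cells are $(i,i)$ and its low cells are $(i+1,i)$, with indices modulo $\ell$. Let $v_-<v_+$ be its largest low entry and its smallest high entry. The matrix $K$ vanishes on all other cells of this $\ell\times\ell$ block. Otherwise, for $v\in(v_-,v_+)$, such a cell would be a chord of a directed cycle of $D_v$, and a chord in either direction closes a shorter directed cycle.

Let $N(v)=\big(K_{ij}(F_{ij}-v)\big)_{i,j\le\ell}$. On $(v_-,v_+)$ the quantities $p_i(v)=K_{ii}(F_{ii}-v)$ and $q_i(v)=K_{i+1,i}(v-F_{i+1,i})$ are positive, and
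\[
\det N(v)=\prod_i p_i(v)-\prod_i q_i(v).
\]
This is strictly decreasing on the interval, positive at $v_-$ and negative at $v_+$. Let $v^*$ be its root there. The equations $N(v^*)b=0$ read $p_{i+1}b_{i+1}=q_ib_i$, so every nonzero solution has all entries positive or all entries negative. The same holds for $a^{\top}N(v^*)=0$, which reads $p_ia_i=q_ia_{i+1}$.

Now consider any sequence of tables converging to the given one, with matrices $N_k(v)$ formed from the same block. Since $\det N$ changes sign at $v^*$, for large $k$ the polynomial $\det N_k$ has a root $v_k$, with $v_k\to v^*$. Take left and right null vectors $a^k,b^k$ of $N_k(v_k)$ of maximum norm $1$. Along a subsequence they converge to null vectors $a,b$ of $N(v^*)$, and after changing signs these are strictly positive. For large $k$ in the subsequence, $a^k$ and $b^k$, extended by zero, are therefore balancings. Their values tend to $\sum_{i,j}a_iK_{ij}b_j(F_{ij}-v^*)^2>0$. So $\phi$ cannot tend to zero along any sequence converging to the table.
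\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
If the prior is not separable, Observation~\ref{obs:cycle}, Lemma~\ref{lem:balance} and the balancing step give $\FC(0)\ge\phi(\mu,f)>0$.

Suppose it is separable, and condition on a history at which both agents surely believe $v$. Let $s(z)$ be the position of the signal $z$ in a ranking that misclassifies nothing in the support at $v$. Then
\[
\E[(f-v)(s(X)-s(Y))\mid h]=\E[(P_A-v)s(X)\mid h]-\E[(P_B-v)s(Y)\mid h]=0.
\]
The integrand on the left is at least $|f-v|$, so $f=v$ almost surely.

Finally, we saw that a shortest alternating cycle has no chords. Under full support this forces $\ell=2$.
\end{proof}

\subsection{Approximate Consensus}

The argument above loses a factor of $|\mathcal X|+|\mathcal Y|$ in one direction. In the other, the cycle that it finds may have negligible probability. Our main result removes both defects.

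\begin{theorem}[No false consensus $\Leftrightarrow$ nearly separable]\label{thm:main}
There are an absolute constant $C$ and a function $c(B,\gamma)>0$ such that every prior with $I(X;Y)\le B$ satisfies the following.
\begin{description}
\item[Sufficiency] If $0<\epsilon+\Delta<1$, then $\displaystyle \FC(\epsilon)\le\frac{C\,(1+B)}{\log\frac1{\epsilon+\Delta}}$.
\item[Necessity] If $\Delta\ge\gamma>0$, then $\FC(0)\ge c(B,\gamma)$.
\end{description}
Hence, along any sequence of priors with bounded $I(X;Y)$, the following are equivalent: $\Delta\to0$; $\FC(0)\to0$; and $\FC(\epsilon_k)\to0$ for every sequence $\epsilon_k\to0$.
\end{theorem}

We use one lemma for each direction.

\begin{lemma}[Betting on ranks]\label{lem:rank}
Suppose that $\sigma=\sqrt{\epsilon+\Delta}\in(0,1)$, and let $0<\tau<1/4$. Then
\[
\FC(\epsilon)\le\rho+\frac{7\sigma}{\tau},\qquad\text{where }\rho=\frac{I(X;Y)+1}{\log\frac1{4\tau}}.
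\]
For complements the same bound holds with $\rho=4\tau$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
For each real $t$ fix an optimal ranking at threshold $t$, depending only on the set $\{f>t\}$. Note that $\Delta_t=0$ outside $[0,1]$. Given an $\epsilon$-consensus, let $T=V+U$, where $U$ is independent and uniform on $[-\sigma,\sigma]$. Let $M$ be the event that the ranking for $T$ misclassifies $(X,Y)$ at $T$. Given $(X,Y,H)$, the density of $T$ is at most $\frac1{2\sigma}$, so $\Pr[M]\le\frac{\Delta}{2\sigma}\le\frac\sigma2$.

Given $H=h$ and $T=t$, divide $[-1,1]$ into consecutive intervals, one for each signal in $\mathcal X\cup\mathcal Y$, in increasing order of the ranking for $t$. The length of a signal's interval is its marginal probability under $\mu_h$. Let $s(z)$ be the midpoint of the interval of $z$, and let $G=s(X)-s(Y)$.

The gap $G$ is rarely small. Fix $x$. If $|s(x)-s(y)|\le\tau$, then the whole interval of $y$ lies within $2\tau$ of $s(x)$, because its interior does not contain $s(x)$. Such signals $y$ thus have total probability at most $4\tau$. So $|G|\le\tau$ has probability at most $4\tau$ under the product of the marginals of $\mu_h$. Applying Fact~\ref{fact} to $\mu_h$ and averaging over $h$ and $t$ gives $\Pr[|G|\le\tau]\le\rho$.

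Given $H$ and $T$, Alice knows $s(X)$ and Bob knows $s(Y)$. Therefore
\[
\E[(f-T)G]=\E[(P_A-V)s(X)]-\E[(P_B-V)s(Y)]-\E[UG]\le\sqrt{2\epsilon}+2\sigma.
\]
Outside $M$ we have $(f-T)G=|f-T|\,|G|$, and on $M$ we have $(f-T)G\ge-4$. Let $E$ be the event that $M$ fails and $|G|>\tau$. Then
\[
\tau\,\E\big[|f-T|\,\one_E\big]\le\sqrt{2\epsilon}+2\sigma+4\Pr[M]\le5.5\,\sigma.
\]
It follows that
\[
\err(H)\le\E|f-V|\le\rho+\Pr[M]+\sigma+\frac{5.5\,\sigma}{\tau}\le\rho+\frac{7\sigma}{\tau}.\qedhere
\]
\end{proof}

For the other direction, let $K(x,y)=\frac{\mu(x,y)}{\mu_A(x)\mu_B(y)}$. A \emph{random $m$-table} is obtained by drawing $x_1,\dots,x_m\sim\mu_A$ and $y_1,\dots,y_m\sim\mu_B$ independently and setting $K_{ij}=K(x_i,y_j)$ and $F_{ij}=f(x_i,y_j)$.

\begin{lemma}[Random tables contain cycles]\label{lem:sample}
For all $B$ and $\gamma>0$ there is an $m$ such that the following holds whenever $I(X;Y)\le B$ and $\Delta\ge\gamma$. With probability at least $1/4$, a random $m$-table has all $K_{ij}\le4m^2$ and contains an alternating cycle of gap at least $\gamma^2/32$ on whose cells $K_{ij}\ge\gamma/16$.
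\end{lemma}

The proof is in Appendix~\ref{app}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For sufficiency, let $u=\epsilon+\Delta$. If $u\le4^{-8}$, apply Lemma~\ref{lem:rank} with $\tau=u^{1/4}$. Since $4\tau\le u^{1/8}$, this gives $\FC(\epsilon)\le 8(B+1)/\log\frac1u+7u^{1/4}$, which has the required form. For larger $u$, use $\FC(\epsilon)\le1/4$.

For necessity, take $m$ from Lemma~\ref{lem:sample}. The $m\times m$ tables described there form a compact set that depends only on $B$ and $\gamma$. By Lemma~\ref{lem:balance}, $\phi\ge c_0(B,\gamma)>0$ on this set.

Consider the following protocol. Alice announces a list $(x_1,\dots,x_m)$ that has her signal in a secret uniform position $i$ and independent samples from $\mu_A$ elsewhere. Bob does the same with a secret position $j$. The joint probability of the lists and the positions is
\[
\frac{K(x_i,y_j)}{m^2}\prod_{k=1}^m\mu_A(x_k)\mu_B(y_k).
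\]
They then run the balancing step on their positions, with an optimal balancing of the announced table. Given the lists, each signal is a function of its position, so this is a $0$-consensus. By the displayed formula, its error is $m^{-2}$ times the expectation of $\phi$ on a random $m$-table. This is at least $c_0/(4m^2)$.
\end{proof}

The logarithmic rate in Theorem~\ref{thm:main} is the true one, in both $\epsilon$ and $\Delta$.

\begin{proposition}[Tightness]\label{prop:tight}
Let $B\ge2$ and $0<u\le1/2$. Among priors with $I(X;Y)\le B$, there is one with $\Delta=0$ and $\FC(u)=\Omega(\min\{1,B/\log\frac1u\})$, and one with $\Delta\le u$ and $\FC(0)=\Omega(\min\{1,B/\log\frac1u\})$.
\end{proposition}

\begin{proof}
Let $L=\lceil1/u\rceil$ and $\theta=\min\{1,(B-1)/\log L\}$. With probability $1-\theta$, both agents see a blank and $W=0$. Otherwise $Z$ is uniform on $\{1,\dots,2L\}$, $X=\lceil Z/2\rceil$, $Y=\lfloor Z/2\rfloor$, and $W=\one[X>Y]$. This prior is separable, and $I(X;Y)\le\log2+\theta\log L\le B$.

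Let Alice announce whether she saw a blank. If she did not, then $V=1/2$ and she believes $1/2$. So does Bob, unless $Y\in\{0,L\}$, which has conditional probability $1/L$. This is a $u$-consensus with error $\theta/4$.

For the second prior, merge Bob's signals $0$ and $L$. The consensus becomes exact. The old ranking, with the merged signal in the place of $0$, is wrong only when $Z=2L$, so $\Delta\le\frac1{2L}$.
\end{proof}

\subsection{Sharper Bounds for Complements}

Complements are the setting of the XOR example, and here we can locate the worst false consensus much more precisely.

\begin{theorem}[Complements]\label{thm:comp}
There is an absolute constant $c>0$ such that, if $X$ and $Y$ are independent, then for all $\epsilon\ge0$,
\[
\frac{c\,\Delta^5}{\log^3(2/\Delta)}\le\FC(0)\le\FC(\epsilon)\le11\,(\epsilon+\Delta)^{1/4}.
\]
If moreover $W$ is a function of $(X,Y)$, then
\[
\frac{c\,\Delta}{\log(2/\Delta)}\le\FC(0)\le\FC(\epsilon)\le\Delta+\sqrt{\epsilon/2}.
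\]
The lower bounds are read as $0$ when $\Delta=0$.
\end{theorem}

The last upper bound is attained by XOR, for which $\FC(0)=\Delta=1/4$. The lower bounds come from the next lemma, which we prove in Appendix~\ref{app}.

\begin{lemma}[One decoy each]\label{lem:pivot}
Let $X$ and $Y$ be independent. For every threshold $v$, margin $w>0$ and integer $J\ge1$,
\[
\FC(0)\ge\frac{w^2}{2}\left(\frac{\Delta_v-(3/4)^J}{J}-2\Pr\big[|f-v|<w\big]\right).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
The first upper bound is Lemma~\ref{lem:rank} with $\tau=(\epsilon+\Delta)^{1/4}$. It is trivial if this $\tau$ is at least $1/4$, and it follows from Theorem~\ref{thm:exact} if $\tau=0$.

For the first lower bound, let $J=\lceil\log_{4/3}(4/\Delta)\rceil$ and $w=\Delta^2/(128J)$. The thresholds with $\Delta_v\ge\Delta/2$ have measure at least $\Delta/2$. Since $\int\Pr[|f-v|<w]\,dv\le2w$, the thresholds with $\Pr[|f-v|<w]>\Delta/(16J)$ have measure at most $\Delta/4$. At a threshold in the first set but not the second, Lemma~\ref{lem:pivot} gives $\FC(0)\ge w^2\Delta/(16J)=\Delta^5/(2^{18}J^3)$.

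Now let $f$ take values in $\{0,1\}$, so that $\Delta=\Delta_{1/2}$. Lemma~\ref{lem:pivot} with $v=w=1/2$ and the same $J$ gives $\FC(0)\ge\Delta/(16J)$.

For the remaining upper bound, fix an optimal ranking and let $g(x,y)=\one[x\succ y]$. Condition on a history $h$ with $V=v$, and lay out the signals on $[-1,1]$ as in the proof of Lemma~\ref{lem:rank}. Let $\theta(z)$ be the fraction of the interval of $z$ that lies above $0$, and let $p=\E[\theta(X)\mid h]$. Then $\E[\theta(Y)\mid h]=1-p$. Write
\[
\theta(x)-\theta(y)=\theta(x)(1-\theta(y))-(1-\theta(x))\theta(y).
\]
The first product is nonzero only if $x\succ y$, and the second only if $y\succ x$. Since $X$ and $Y$ are independent given $h$,
\[
\E[(g-v)(\theta(X)-\theta(Y))\mid h]=(1-v)p^2+v(1-p)^2\ge v(1-v).
\]
Replacing $g$ by $f$ changes the left side by at most $\Pr[f\ne g\mid h]$. After this replacement it is at most $\frac12\E[|P_A-v|+|P_B-v|\mid h]$, because $|\theta-\frac12|\le\frac12$. Averaging over $h$ and using Fact~\ref{fact},
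\[
\err(H)=\E[V(1-V)]\le\Delta+\sqrt{\epsilon/2}.\qedhere
\]
\end{proof}

\section{Aggregation in Prediction Markets}

Our upper bounds hold for every protocol, so they also hold when agents withhold information or bluff.

\begin{definition}[Discounted market scoring rule \cite{Hanson,DimitrovSami}]
Fix $\beta\in(0,1)$. The opening price is $p_0=\Pr[W=1]\in(0,1)$. In periods $t=1,2,\dots$, Alice and Bob take turns setting a price $p_t\in(0,1)$. The trader who moves is paid $\beta^t\big(L(W,p_t)-L(W,p_{t-1})\big)$, where $L(1,p)=\log p$ and $L(0,p)=\log(1-p)$.
\end{definition}

So that all payoffs are well defined, we consider equilibria in which $\sup_t\E|L(W,p_t)|<\infty$.

\begin{theorem}[Equilibrium prices]\label{thm:market}
In every such Nash equilibrium and for every $\epsilon>0$, all but at most $\frac{2\log2}{(1-\beta)\epsilon}$ periods $t$ satisfy
\[
\E[(f(X,Y)-p_t)^2]\le\FC(\epsilon)+\epsilon/2.
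\]
\end{theorem}

For example, suppose that independent signals determine $W$. By Theorem~\ref{thm:comp}, the squared error of the price exceeds $\Delta+\eta$ in only $O(\frac1{(1-\beta)\eta^2})$ periods, regardless of the sizes of the signal spaces. The proof is a quantitative form of Ostrovsky's arbitrage argument~\cite{Ostrovsky}, using the identity between expected payment and mutual information from~\cite{KS}.

\begin{proof}[Proof of Theorem~\ref{thm:market}]
Let $H_t=(p_1,\dots,p_t)$, $V_t=\Pr[W=1\mid H_t]$ and $S_t=\E L(W,p_t)\le0$. The traders' total continuation payoff from period $t$ on, divided by $\beta^t$, is
\[
U_t=\sum_{s\ge t}\beta^{s-t}(S_s-S_{s-1})=A_t-S_{t-1},\qquad\text{where }A_t=(1-\beta)\sum_{s\ge t}\beta^{s-t}S_s\le0.
\]
Either trader can secure a continuation payoff of zero by always repeating the current price. The trader who moves at $t$, whose signal we call $Z_t$, can instead report her belief (or a price arbitrarily close to it) and repeat the price from then on. Neither deviation is profitable, so
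\begin{equation}\label{eq:arb}
U_t\ge I(Z_t;W\mid H_{t-1})+\E\,D_{KL}(V_{t-1},p_{t-1})\ge0.
\end{equation}
From $A_{t-1}=(1-\beta)S_{t-1}+\beta A_t$ we get $A_t-A_{t-1}=(1-\beta)U_t$ and $A_0=S_0+\beta U_1\ge-\log2$. Hence $\sum_{t\ge1}U_t\le\frac{\log2}{1-\beta}$, and $U_{t+1}+U_{t+2}\le\epsilon$ for all but the stated number of periods.

Fix such a period $t$. By~\eqref{eq:arb}, $I(Z_{t+1};W\mid H_t)\le U_{t+1}$. For the other trader, the chain rule and data processing give
\[
I(Z_{t+2};W\mid H_t)\le I(p_{t+1};W\mid H_t)+I(Z_{t+2};W\mid H_{t+1})\le U_{t+1}+U_{t+2}.
\]
So $H_t$ is an $\epsilon$-consensus. Finally,
\[
\E[(f-p_t)^2]=\err(H_t)+\E[(V_t-p_t)^2]\le\FC(\epsilon)+\epsilon/2,
\]
by~\eqref{eq:arb} and Pinsker's inequality.
\end{proof}

\section{Conclusion and Discussion}

For two agents and a binary event, every consensus can be trusted exactly when each level set of the posterior is a comparison of two private scores. When the signals share a bounded amount of information, the same is true approximately and independently of the sizes of the signal spaces.

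The restriction to two agents cannot simply be dropped.

\begin{example}[Three agents]\label{ex:three}
Three agents hold independent fair bits, and $W$ equals $X_2$ if $X_1=1$ and $X_3$ otherwise. This security is not separable in the sense of~\cite{DS,Ostrovsky}: under the uniform prior on $110$, $001$, $010$ and $101$, everyone believes $1/2$. Yet public announcements never produce a false consensus. The bits stay independent, so at a consensus $X_2$ is publicly known whenever $X_1=1$ is possible, and $X_3$ is known whenever $X_1=0$ is possible. If both are possible, then $X_2=X_3$, since otherwise the first agent would disagree. In every case $W$ is known.
\end{example}

Finding the right condition for three or more agents remains open. So does a dimension-free characterization when $I(X;Y)$ is unbounded; by Proposition~\ref{prop:tight}, it must take long alternating paths into account. On the quantitative side, our constant $c(B,\gamma)$ comes from compactness and is not explicit, the general exponents in Theorem~\ref{thm:comp} do not match, and we do not know whether the logarithm in its second part is needed.

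\appendix
\section{Additional Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
We discard the pairs that are extreme or close to the threshold, find a set of signals in which a directed walk can always continue, and then sample.

\emph{Good pairs.} Let $w=\gamma^2/64$. The thresholds with $\Delta_v\ge\gamma/2$ have measure at least $\gamma/2$. Those with $\Pr[|f-v|<w]>\gamma/8$ have measure at most $16w/\gamma=\gamma/4$. Fix $v$ in the first set but not the second.

Let $\nu=\mu_A\times\mu_B$ and $\Lambda=\exp(16(B+1)/\gamma)$. Since $\nu(K>\Lambda)\le1/\Lambda$, Fact~\ref{fact} gives $\mu(K>\Lambda)\le\gamma/16$. Also $\mu(K<\gamma/16)\le\gamma/16$. Call a pair \emph{good} if $\gamma/16\le K\le\Lambda$ and $|f-v|\ge w$. The other pairs have $\mu$-probability at most $\gamma/4$. So every ranking misclassifies good pairs of $\mu$-probability at least $\gamma/4$, and hence of $\nu$-probability at least $2\eta$, where $\eta=\gamma/(8\Lambda)$.

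\emph{Peeling.} Keep only the arcs of $D_v$ that come from good pairs. As long as there is a signal whose remaining out-neighbors have total marginal probability less than $\eta$, delete it. Suppose that all signals are deleted, and rank them with earlier deletions lower. A good pair is then misclassified only if its arc points to a signal deleted later. Such pairs have $\nu$-probability less than $\eta\sum_x\mu_A(x)+\eta\sum_y\mu_B(y)=2\eta$, a contradiction.

Hence a nonempty set $Q$ of signals remains, in which the out-neighbors of every member have probability at least $\eta$. Since the digraph is bipartite, $\mu_A(Q\cap\mathcal X)\ge\eta$.

\emph{Sampling.} Choose $m$ with $(2m+1)e^{-\eta m}\le1/2$. By a union bound, with probability at least $1/2$ some sampled row lies in $Q$, and every sampled row or column in $Q$ has a sampled out-neighbor in $Q$. Following out-neighbors then yields a directed cycle of good cells in the table. This is an alternating cycle of gap at least $2w=\gamma^2/32$, on which $K_{ij}\ge\gamma/16$.

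Finally, $\E\sum_{i,j}K_{ij}=m^2$, so some entry exceeds $4m^2$ with probability at most $1/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pivot}]
Let $g=\one[f>v]$. For a rectangle $R=S\times T\subseteq\mathcal X\times\mathcal Y$ and $x,x'\in S$, define
\begin{align*}
d_R(x,x')&=\mu_B\{y\in T: g(x,y)=1,\ g(x',y)=0\},\\
C(R)&=\sum_{x,x'\in S}\frac{\mu_A(x)\mu_A(x')}{\mu_A(S)}\min\{d_R(x,x'),d_R(x',x)\}.
\end{align*}
The quantity $C(R)$ has two meanings. It is the cost of one step of a sorting procedure, and it measures how often a random decoy exposes an XOR pattern.

\emph{Sorting.} Given a nonempty $R=S\times T$, order its rows by increasing $\mu_B\{y\in T:g(x,y)=1\}$, breaking ties arbitrarily. Draw a pivot $x'\sim\mu_A(\cdot\mid S)$. Let $S^-$ and $S^+$ be the rows before and after it, let $T^-=\{y\in T:g(x',y)=1\}$, and let $T^+=T\setminus T^-$. Rank all of $S^+\cup T^+$ above $x'$ and all of $S^-\cup T^-$ below it. This decides every pair of $R$ outside $R^{+}=S^{+}\times T^{+}$ and $R^{-}=S^{-}\times T^{-}$.

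The row $x'$ is classified correctly. In a row $x\in S^+$, the newly misclassified columns have probability $d_R(x',x)$. This is the smaller of $d_R(x,x')$ and $d_R(x',x)$, because their difference is the difference of the two row sums. The case $x\in S^-$ is symmetric. So the expected probability of the newly misclassified pairs is exactly $C(R)$.

The pivot can be drawn as the row at a uniform quantile $\xi\in[0,1]$ of $S$. Then $\mu_A(S^-)\le\xi\mu_A(S)$ and $\mu_A(S^+)\le(1-\xi)\mu_A(S)$, so
\[
\E[\mu(R^+)+\mu(R^-)]\le\E[\max\{\xi,1-\xi\}]\,\mu(R)=\tfrac34\mu(R).
\]

Start from $\mathcal X\times\mathcal Y$, recurse on $R^+$ and $R^-$ for $J$ levels, and complete the ranking arbitrarily. If $\mathcal R_j$ is the family of nonempty rectangles at depth $j$, then
\[
\Delta_v\le\sum_{j=0}^{J-1}\E\sum_{R\in\mathcal R_j}C(R)+(3/4)^J.
\]
Hence there is a fixed family $\mathcal R$ of rectangles with pairwise disjoint row sets such that
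\begin{equation}\label{eq:family}
\sum_{R\in\mathcal R}C(R)\ge\frac{\Delta_v-(3/4)^J}{J}.
\end{equation}

\emph{The protocol.} In every case not described below, both agents reveal their signals. If Alice's signal lies in the row set $S$ of some $R=S\times T\in\mathcal R$, she draws a decoy from $\mu_A(\cdot\mid S)$ and announces the signal and the decoy in random order, as $(x_1,x_2)$. This message has probability $\mu_A(x_1)\mu_A(x_2)/\mu_A(S)$, and given it her true position is uniform and independent of $Y$. Let
\begin{align*}
T_1&=\{y\in T: f(x_1,y)\ge v+w,\ f(x_2,y)\le v-w\},\\
T_2&=\{y\in T: f(x_2,y)\ge v+w,\ f(x_1,y)\le v-w\},
\end{align*}
and $\omega=\min\{\mu_B(T_1),\mu_B(T_2)\}$. Put $\omega=0$ if Alice announces no pair. With $\kappa(x)=\mu_B\{y:|f(x,y)-v|<w\}$, we have
\[
\omega\ge\min\{d_R(x_1,x_2),d_R(x_2,x_1)\}-\kappa(x_1)-\kappa(x_2),
\]
and therefore
\begin{equation}\label{eq:omega}
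\E\,\omega\ge\sum_{R\in\mathcal R}C(R)-2\Pr[|f-v|<w].
\end{equation}

If Bob's signal lies in $T_k$, then with probability $\omega/\mu_B(T_k)$ he draws a decoy from $\mu_B(\cdot\mid T_{3-k})$ and announces the resulting pair $(y_1,y_2)\in T_1\times T_2$. He announces a pair with total probability $2\omega$. Each pair is equally likely to come from $y_1$ and from $y_2$, so the agents' positions are now uniform on the table $F_{ij}=f(x_i,y_j)$.

The diagonal entries of $F$ exceed its off-diagonal entries by at least $2w$. Let
\[
\lambda=F_{11}+F_{22}-F_{12}-F_{21},\qquad
a=\frac{(F_{22}-F_{21},\ F_{11}-F_{12})}{\lambda},\qquad
b=\frac{(F_{22}-F_{12},\ F_{11}-F_{21})}{\lambda}.
\]
Both $a$ and $b$ are probability vectors with entries at least $2w/\lambda$, so $a_1a_2\ge w/\lambda$ and $b_1b_2\ge w/\lambda$. Comparing differences along rows and columns shows that, for some constant $v^*$,
\[
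F_{ij}-v^*=\lambda\,(\one[i=1]-a_1)(\one[j=1]-b_1).
\]
Thus $(v^*,a,b)$ is a balancing of the table with $K_{ij}=1/4$, and its value is $\frac14\lambda^2a_1a_2b_1b_2\ge w^2/4$. The agents finish with this balancing step.

The protocol reaches $0$-consensus with error at least $\E[2\omega]\cdot w^2/4$. Together with~\eqref{eq:family} and~\eqref{eq:omega}, this proves the lemma.
\end{proof}

\end{document}
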